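# A finiteness criterion for morphisms between moduli stacks of shtukas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H\subset G$ be a closed immersion of smooth affine group schemes over a curve over a finite field. Breutmann and Yun proved that $\mathrm{Sht}_H\to\mathrm{Sht}_G$ is finite when $H$ is parahoric with connected reductive generic fibre. We determine, for every pair $H\subset G$ and every position of the legs, exactly when this map is finite. The generic fibre of $G/H$ must be quasi-affine, and the map of affine Grassmannians must be ind-proper at those legs that satisfy a Frobenius coincidence. The main new ingredient is a triviality theorem for torsors over Laurent series rings under arbitrary smooth affine groups.

## 1. Introduction

### 1.1. Setting and previous results

Let $X$ be a smooth projective geometrically connected curve over $k=\mathbb F_q$, with function field $F$ and $q$-Frobenius $\mathrm{Fr}$. Let $H\subset G$ be a closed immersion of smooth affine group schemes over $X$. We assume neither connectedness nor reductivity.

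Fix $r\ge1$ and an ordered partition $\{1,\dots,r\}=I_1\sqcup\dots\sqcup I_l$ into nonempty blocks. For a $k$-scheme $S$, put $X_S=X\times S$ and $\sigma=\mathrm{id}_X\times\mathrm{Frob}_S$. A *$G$-shtuka* over $S$ consists of:

- legs $x_1,\dots,x_r\in X(S)$;
- $G$-torsors $E_0,\dots,E_{l-1}$ on $X_S$, to which we add $E_l:=\sigma^*E_0$;
- isomorphisms $\tau_a:E_{a-1}\to E_a$ for $1\le a\le l$, defined outside the graphs of the $x_i$ with $i\in I_a$.

These form an ind-algebraic stack $\mathrm{Sht}_G$ over $X^r$. For $l=1$ it is Breutmann's $\nabla_r\mathscr H^1(X,G)$, and for $l=r$ it is Yun's $\mathrm{Sht}^r_G$. We study the induced map
$$\theta:\mathrm{Sht}_H\longrightarrow\mathrm{Sht}_G .$$

The best previous results known to me are the following.

- Breutmann [Br] proved that $\theta$ is schematic and unramified. He proved that it is finite, after completing at closed points of $X^r$, if $H$ is parahoric with connected reductive generic fibre [Br, Theorem 3.26].
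- Under the same hypothesis on $H$, Yun [Yu] proved finiteness over all of $X^r$. He reports that a revised version of [Br] also contains this statement.
- For a parabolic subgroup of a split reductive group, Varshavsky [Va, §5] proved finiteness in fixed degree away from Frobenius-twisted diagonals.

Yun [Yu, §1.1] raises the question of finiteness for arbitrary closed immersions of smooth affine group schemes. Some hypothesis is needed, as Borel subgroups show. Bieker [Bi] discusses a related failure of properness at deep level. We give a necessary and sufficient condition.

### 1.2. Results

**Degrees.** Let $\mathbb X=\mathrm{Hom}_F(H_F,\mathbb G_m)$, a finitely generated abelian group. Each $\chi\in\mathbb X$ extends over $X$ (see §2). An $H$-torsor $P$ therefore has associated line bundles $P(\chi)$ and a degree $(\chi\mapsto\deg P(\chi))\in\mathrm{Hom}(\mathbb X,\mathbb Z)$. The *degree* $d$ of an $H$-shtuka is the tuple of degrees of its torsors. It is locally constant. Let $\theta^d$ be the restriction of $\theta$ to the open and closed substack of degree $d$.

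**Good points.** Let $\kappa\supset k$ be algebraically closed and let $p\in X(\kappa)$. Let $\mathrm{Gr}_{H,p}$ be the affine Grassmannian of $H$ over the completed local ring of $X_\kappa$ at $p$. Call $p$ *good* if $\mathrm{Gr}_{H,p}\to\mathrm{Gr}_{G,p}$ is ind-proper. This means that every finite type closed subscheme of $\mathrm{Gr}_{H,p}$ is proper over $\mathrm{Gr}_{G,p}$.

**Resonant legs.** For $x=(x_1,\dots,x_r)\in X^r(\kappa)$, call $x_i$ *resonant* if one of the following holds:

- $\mathrm{Fr}^m(x_i)=x_j$ for some $m\ge1$ and some $j$, possibly $j=i$;
- $x_i=x_j$ for some $j$ in a different block from $i$.

Every leg lying over a closed point of $X$ is resonant.

For a morphism from a scheme $S$ to $\mathrm{Sht}_G$, write $Z_S=\bigsqcup_dZ_S^d$ for $S\times_{\mathrm{Sht}_G}\mathrm{Sht}_H$. We say that $\theta$ is *finite at $x$* if, for every such $S$, the map $Z_S\to S$ is finite over a neighbourhood of each point of $S$ that has the same image in $X^r$ as $x$. We use the same terminology for $\theta^d$.

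**Theorem A.** *Let $H\subset G$ be any closed immersion of smooth affine group schemes over $X$, and let $x\in X^r(\kappa)$.*

1. *All the maps $\theta^d$ are finite at $x$ if and only if every resonant leg of $x$ is good.*
2. *The map $\theta$ is finite at $x$ if and only if every resonant leg of $x$ is good and $G_F/H_F$ is quasi-affine.*

*When either criterion fails, the corresponding finiteness already fails on the fibre over $x$.*

As in [Br] and [Yu], the statement concerns the full ind-stacks. Its positive assertions pass to the closed substacks defined by any bounds on the modifications.

A smooth connected affine group over a field is *quasi-reductive* if it has no nontrivial split unipotent normal subgroup. This class contains the reductive, pseudo-reductive and wound unipotent groups. Say that $H$ is *of parahoric type* at a closed point of $X$ if, over the completed strict henselization, its identity component is a parahoric model of a quasi-reductive group in the sense of Lourenço [Lo].

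**Corollary B.** *Let $X^\circ\subset X$ be a nonempty open subset. Then $\theta$ is finite over $(X^\circ)^r$ if and only if $G_F/H_F$ is quasi-affine and every closed point of $X^\circ$ is good. Moreover:*

1. *If $H$ is of parahoric type at all closed points of $X^\circ$, then $\theta$ is finite over $(X^\circ)^r$, for every $G$.*
2. *If $G$ is of parahoric type at these points (for example, $G=\mathrm{GL}_n$), the converse holds.*

The theorem of Breutmann and Yun is the case of (1) in which $X^\circ=X$, the fibres of $H$ are connected, and $H_F$ is reductive.

For $m\ge1$, let $\Delta_m\subset X^r$ be the proper closed subset where $\mathrm{Fr}^m(x_i)=x_j$ for some $i,j$. Let $\Delta_0$ be the subset where two legs from different blocks coincide.

**Corollary C.** *Let $H\subset G$ be arbitrary. For every degree $d$ and every quasi-compact scheme $S\to\mathrm{Sht}_G$, there is an $m$ such that $Z_S^d\to S$ is finite outside the preimage of $\Delta_0\cup\dots\cup\Delta_m$. In particular, $\theta^d$ is finite over the generic point of $X^r$.*

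This extends Varshavsky's result from parabolic subgroups to all smooth subgroups. Thus every smooth closed subgroup defines special cycles on the generic fibre of $\mathrm{Sht}_G$, by proper pushforward along $\theta^d$.

For example, let $H$ be the upper unipotent subgroup of $\mathrm{SL}_2$. The quotient is quasi-affine, and no point is good, by (R3) below. So $\theta$ is finite at $x$ exactly when $x$ lies in no $\Delta_m$.

## 2. Results used

**(R1) Quotients and bundles.** The quotient $G/H$ is a separated $X$-scheme of finite type [An, Théorème 4.C]. The stack $\mathrm{Bun}_G$ is algebraic and locally of finite type, with quasi-compact diagonal. There are a vector bundle $\mathcal V$ on $X$ and a closed immersion $G\subset\mathrm{GL}(\mathcal V)$ such that $\mathrm{Bun}_G\to\mathrm{Bun}_{\mathrm{GL}(\mathcal V)}$ is schematic and of finite type [AH, Proposition 2.2 and Theorem 2.6]. We fix such a $\mathcal V$. The same results apply to $H$.

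**(R2) Affine Grassmannians.** For a smooth affine $\kappa[[z]]$-group $\mathcal G$, write $\mathcal L\mathcal G$ and $\mathcal L^+\mathcal G$ for its loop and positive loop groups. The Grassmannian $\mathrm{Gr}_{\mathcal G}=\mathcal L\mathcal G/\mathcal L^+\mathcal G$ is ind-quasi-projective [PR, Theorem 1.4]. Its points in a strictly henselian local $\kappa$-algebra $B$ are $\mathcal G(B((z)))/\mathcal G(B[[z]])$.

The $\mathrm{Gr}_{G,p}$ are the geometric fibres of a separated ind-scheme of ind-finite type over $X$ [He, Proposition 2]. Since properness is insensitive to field extension, goodness of $p$ depends only on its image in $X$.

**(R3) Lourenço's theorems.**

- (a) $\mathrm{Gr}_{\mathcal G}$ is ind-projective if and only if $\mathcal G^0$ is a parahoric model of a quasi-reductive group [Lo, Théorème 1.3]. The case of reductive generic fibre is due to Richarz [Ri].
- (b) A quasi-reductive group over $\kappa((z))$ is quasi-split: the centralizer of a maximal split torus is nilpotent [Lo, Corollaire 2.3].

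**(R4) Anschütz's theorem.** Let $C$ be a complete algebraically closed nonarchimedean field whose valuation ring $C^\circ$ contains $\kappa$. Every torsor over $C^\circ((z))$ under a connected reductive $\kappa((z))$-group is trivial. This is [Ans, Theorem 1.1], in the equivalent form stated in the introduction of that paper.

**(R5) Structure theory.** A smooth connected affine group over a field has a largest split unipotent normal subgroup, its *split unipotent radical*. Its formation commutes with separable extensions, and the quotient by it is quasi-reductive. The unipotent radical of a quasi-reductive group over the ground field is wound, and tori act trivially on wound unipotent groups [CGP, §B.3 and B.4.4]. A maximal torus of a pseudo-reductive group is the almost direct product of the maximal central torus and a torus in the derived group [CGP, 1.2.4 and 1.2.5].

For a flat affine group scheme over a Dedekind scheme, every finite-dimensional representation of the generic fibre has a stable vector bundle model. Indeed, start with any model $\mathcal W_0$ and take the vectors that the coaction sends into $\mathcal W_0\otimes\mathcal O_{\mathcal G}$. In rank one, this shows that characters of $H_F$ extend over $X$.

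**Lemma 2.1.** *Let $O\subset O'$ be domains with $O'$ local and $O'\cap\mathrm{Frac}\,O=O$. Let $Y$ be an $O$-scheme. A $\mathrm{Frac}\,O$-point of $Y$ that extends over $O'$ extends over $O$.*

*Proof.* The $O'$-point factors through an affine open subset of $Y$. Functions on that subset pull back into $O'\cap\mathrm{Frac}\,O=O$. ∎

The lemma applies to every flat local homomorphism of local domains.

Let $\Sigma\subset\mathbb X$ be the monoid of characters of $H_F$-stable lines in representations of $G_F$. The following criterion goes back to [BHM].

**Lemma 2.2.** *If $G_F/H_F$ is quasi-affine, then $\Sigma=\mathbb X$. Conversely, if $\Sigma$ generates $\mathbb X_{\mathbb Q}$ as a cone, then $G_F/H_F$ is quasi-affine.*

*Proof.* Line bundles on a quasi-affine scheme are globally generated. So if $G_F/H_F$ is quasi-affine, then for each $\chi$ there is a nonzero $f\in F[G]$ with $f(gh)=\chi(h)f(g)$. Hence $\chi\in\Sigma$.

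Conversely, by Chevalley's theorem $H_F$ is the scheme-theoretic stabilizer of a line $Fw$ in a representation of $G_F$. Let $\chi$ be its character. By hypothesis, some representation of $G_F$ contains an $H_F$-eigenvector $w'$ of character $-n\chi$, with $n\ge1$. The stabilizer of $w^{\otimes n}\otimes w'$ is $H_F$. Thus $G_F/H_F$ is an orbit in an affine space. ∎

## 3. Torsors over Laurent series rings

In this section put $L=\kappa((z))$, $R=\kappa[[\pi]]$ and $K=\kappa((\pi))$. Let $C$ be the completed algebraic closure of $K$, with valuation ring $C^\circ$. The ring $C^\circ$ is strictly henselian. Every faithfully flat, finitely presented $C^\circ$-scheme has a section, because such a cover can be refined by a finite flat cover and $C$ is algebraically closed.

**Theorem 3.1.** *Let $H$ be any smooth affine $L$-group. An $H$-torsor $P$ over $R((z))$ that is trivial over $K((z))$ is trivial over $C^\circ((z))$.*

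For connected reductive $H$ this follows from (R4). In general the hypothesis over $K((z))$ cannot be dropped, since already $H^1(L,\mathbb Z/p)\neq0$. Bouthier, Česnavičius and Scavia [BČS] prove a related extension theorem for quasi-reductive groups defined over a field contained in a two-dimensional regular ring. Here the group is defined only after inverting $z$.

The idea is to reduce to the fact that orbits of unipotent groups on affine varieties are closed.

**Lemma 3.2.** *Let $H\subset M$ be smooth affine $L$-groups such that $Y=M/H$ is affine, with base point $y_0$. Let $\Pi$ be a reduced pro-unipotent affine $\kappa$-group scheme with countably generated coordinate ring, equipped with a homomorphism $\Pi\to\mathcal LM$. If $y\in Y(C^\circ((z)))$ lies in $\Pi(C)y_0$, then $y\in M(C^\circ((z)))y_0$.*

*Proof.* Embed $Y$ equivariantly as a closed subscheme of a finite-dimensional representation $W$ of $M$. The universal point of $\Pi$ acts on $W$ by a matrix over $\kappa[\Pi]((z))$, which has a pole of finite order. Thus $\Pi(\kappa)$ is bounded, and it stabilizes a $\kappa[[z]]$-lattice $\Lambda\subset W$ containing $y_0$.

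Write $\Pi$ as the inverse limit of a sequence of smooth unipotent groups $\Pi_j$ with faithfully flat transition maps. The group $\Pi(\kappa)$ surjects onto each $\Pi_j(\kappa)$, so it is schematically dense in $\Pi$. Therefore the group scheme $\Pi$ stabilizes $\Lambda$. In a basis of $\Lambda$, the coordinates of $y$ lie in $C[[z]]\cap C^\circ((z))=C^\circ[[z]]$.

The map $M\to Y$ is smooth. By the nonarchimedean implicit function theorem, it has a rigid analytic section over the affinoid neighbourhood $Y\cap(y_0+z^n\Lambda)$ of $y_0$, for some $n$. A point of $Y(C^\circ((z)))$ congruent to $y_0$ modulo $z^n\Lambda\otimes C^\circ[[z]]$ defines a $z$-adically continuous homomorphism from the algebra of this affinoid to $C^\circ((z))$. Every such point therefore lifts to $M(C^\circ((z)))$.

The action of $\Pi$ on $\Lambda/z^n\Lambda$ factors through some $\Pi_j$. By the Kostant–Rosenlicht theorem, the orbit of $y_0\bmod z^n$ is closed. The $C^\circ$-point $y\bmod z^n$ lies generically in this orbit, so it factors through it. The orbit map and all transition maps are faithfully flat and finitely presented. Lifting successively gives $\gamma\in\Pi(C^\circ)$ with $\gamma^{-1}y\equiv y_0\pmod{z^n}$. By the previous paragraph, $\gamma^{-1}y$ lifts to $M(C^\circ((z)))$. ∎

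*Proof of Theorem 3.1.*

**Step 1. Reduction to connected $H$.** Put $Q=P/H^0$. Choose a finite Galois extension $L_1=\kappa((z_1))$ of $L$ over which $H/H^0$ is constant. For every $\kappa$-algebra $B$ we have $B((z))\otimes_LL_1=B((z_1))$.

The finite étale cover $Q_{R((z_1))}$ splits completely over $K((z_1))$. This field is the completion of $\mathrm{Frac}\,R[[z_1]]$ along the divisor $z_1=0$, so the cover is unramified along that divisor. By Zariski–Nagata purity it extends to a finite étale cover of $\mathrm{Spec}\,R[[z_1]]$, and therefore splits.

Thus $Q(R((z_1)))=Q(K((z_1)))$. Taking Galois invariants gives $Q(R((z)))=Q(K((z)))$. The image in $Q$ of a $K((z))$-point of $P$ is therefore defined over $R((z))$. Its preimage in $P$ is an $H^0$-torsor that is trivial over $K((z))$. So we may assume that $H$ is connected.

**Step 2. Enlarging the group.** Choose a finite purely inseparable extension $L'=\kappa((z'))$ of $L$ over which the geometric unipotent radical $N$ of $H$ is defined and split. Put
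$$H'=H_{L'},\qquad \varphi:H'\to\overline H=H'/N,\qquad M=\mathrm{Res}_{L'/L}H'.$$
Then $\overline H$ is reductive, and $M(B((z)))=H'(B((z')))$ for every $\kappa$-algebra $B$.

The inclusion $H\subset M$ has a canonical retraction $M_{L'}\to H'$ over $L'$. Hence $Y=M/H$ becomes isomorphic over $L'$ to the kernel of this retraction. In particular, $Y$ is affine.

Torsors under $N$ on affine schemes are trivial. Together with (R4), this shows that $P$ has a point over $C^\circ((z'))$. By Weil restriction we obtain an $H$-equivariant map $P\to M$ over $C^\circ((z))$. It identifies $P_{C^\circ((z))}$ with the fibre of $M\to Y$ over a point $y\in Y(C^\circ((z)))$. By hypothesis,
$$y=gy_0\quad\text{for some }g\in M(C((z)))=H'(C((z'))).$$
We must show that $y\in M(C^\circ((z)))y_0$. For this purpose we may multiply $g$ on the left by $M(C^\circ((z)))$ and on the right by $H(C((z)))$.

**Step 3. A split torus.** We claim that there is a split $L$-torus $A\subset H$ such that $\varphi$ maps $A_{L'}$ isomorphically onto a maximal split torus $\overline A$ of $\overline H$.

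Let $U$ be the split unipotent radical of $H$. Choose a maximal split torus of $H/U$, and let $A$ be a maximal torus of its preimage in $H$. Then $A$ maps isomorphically onto the chosen torus. By (R3b), the centralizer $Z_H(A)$ is solvable.

Let $T$ be a maximal torus of $Z_H(A)$. It is a maximal torus of $H$ and embeds in $H/U$, so $A$ is its maximal split subtorus. This remains true over the purely inseparable extension $L'$.

The centralizer of $\overline A=\varphi(A_{L'})$ in $\overline H$ is the image of $Z_H(A)_{L'}$. It is thus both solvable and reductive, so it equals the torus $\varphi(T_{L'})\cong T_{L'}$. Any split torus containing $\overline A$ lies in this centralizer, and hence equals $\overline A$.

**Step 4. Using an Iwahori subgroup.** Let $\mathcal I$ be the Iwahori $\kappa[[z']]$-model of $\overline H$ attached to an alcove in the apartment of $\overline A$. It contains the split torus extending $\overline A$. Its special fibre is the semidirect product of its unipotent radical and the special fibre of this torus [BT, §4.6].

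Let $I^+\subset\mathcal L^+\mathcal I$ be the preimage of that unipotent radical. It is pro-unipotent. Since $\mathrm{Gr}_{\mathcal I}$ is ind-projective, its $C$-points extend to $C^\circ$-points. Consequently
$$\overline H(C((z')))=\overline H(C^\circ((z')))\cdot I^+(C)\cdot(C^\times)^{\dim A},$$
where the last factor is the group of constant loops in $\overline A$.

The first factor lifts to $M(C^\circ((z)))$, since $N$ is split. By Step 3, the last factor lifts to $A(C((z)))\subset H(C((z)))$. We may therefore assume that $\varphi(g)\in I^+(C)$.

**Step 5. A pro-unipotent group containing $g$.** Choose a faithful representation $W$ of $H'$ over $L'$. Choose a filtration $0=W_0\subset\dots\subset W_m=W$ by subrepresentations such that $N$ acts trivially on each $W_i/W_{i-1}$. Choose $\mathcal I$-stable lattices $\Lambda_i\subset W_i/W_{i-1}$, and split the filtration as a filtration of vector spaces.

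The matrix of $g$ is block upper triangular, and its diagonal blocks stabilize the $\Lambda_i\otimes C[[z']]$. Hence, for $e$ large, $g$ stabilizes $\Lambda\otimes C[[z']]$, where $\Lambda=\bigoplus_i z'^{\,ei}\Lambda_i$.

Let $\Pi$ be the reduced subgroup scheme of
$$\mathcal L^+\mathrm{GL}(\Lambda)\cap\varphi^{-1}(I^+)\subset\mathcal LH'=\mathcal LM .$$
It is closed in $\mathcal L^+\mathrm{GL}(\Lambda)$, so it is affine with countably generated coordinate ring. Each $\Lambda/z'^n\Lambda$ has a $\Pi$-stable filtration on whose graded pieces $\Pi$ acts through $I^+$. Thus $\Pi$ is pro-unipotent. Since $g\in\Pi(C)$, Lemma 3.2 completes the proof. ∎

Breutmann and Yun combine (R4) with the properness of $\mathrm{Gr}_H$. Theorem 3.1 gives the following relative version of their argument.

**Proposition 3.3.** *Let $H\subset G$ be a closed immersion of smooth affine $\kappa[[z]]$-groups such that $\mathrm{Gr}_H\to\mathrm{Gr}_G$ is ind-proper. Then every $\kappa[[z]]$-morphism $s$ from the punctured spectrum of $R[[z]]$ to $G/H$ extends to $\mathrm{Spec}\,R[[z]]$.*

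*Proof.* Pull back the $H$-torsor $G\to G/H$ along $s$. By smoothness and Hensel's lemma, it is trivial over $K'[[z]]$ for some finite extension $K'\subset C$ of $K$. Apply Theorem 3.1 with $R$ replaced by the valuation ring of $K'$. We obtain lifts
$$g_1\in G(C[[z]]),\qquad g_2\in G(C^\circ((z)))$$
of the corresponding restrictions of $s$.

Put $h=g_2^{-1}g_1\in H(C((z)))$. The image of $h$ in $\mathrm{Gr}_G(C)$ extends to the $C^\circ$-point represented by $g_2^{-1}$. By ind-properness, $h=h_2h_1$ with $h_2\in H(C^\circ((z)))$ and $h_1\in H(C[[z]])$. Since $G$ is affine,
$$g_2h_2=g_1h_1^{-1}\in G(C^\circ((z)))\cap G(C[[z]])=G(C^\circ[[z]]).$$

So the generic point of $s$ extends over $C^\circ[[z]]$. Since $C^\circ[[z]]\cap K((z))=R[[z]]$, Lemma 2.1 extends it over $R[[z]]$. This extension agrees with $s$ on the punctured spectrum, by separatedness. ∎

## 4. Representability and boundedness

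We return to the global setting. Given a $G$-shtuka over $S$, put $Y_a=E_a/H$. It is closed in $(E_a\times^G\mathrm{GL}(\mathcal V))/H$, which is Zariski locally a base change of $\mathrm{GL}(\mathcal V)/H$. Hence $Y_a$ is a separated $X_S$-scheme of finite presentation.

For an $S$-scheme $T$, the set $Z_S(T)$ consists of the tuples of sections $s_a$ of $Y_a$ over $X_T$ such that
$$s_l=\sigma^*s_0,\qquad \tau_as_{a-1}=s_a\ \text{ on the domain of }\tau_a. \tag{4.1}$$

A shtuka over an affine scheme descends to an affine scheme of finite type over $k$. For assertions that are local on $S$ and stable under base change, we may therefore assume that $S$ is affine of finite type.

**Proposition 4.1.**

1. *$Z_S$ is a scheme, separated and unramified over $S$.*
2. *Each $Z_S^d\to S$ is of finite type.*
3. *If $G_F/H_F$ is quasi-affine, then $Z_S\to S$ is of finite type.*

For $l=1$, part (1) is due to Breutmann.

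*Proof.* (1) The functor $\mathrm{Sec}_a=S\times_{\mathrm{Bun}_G}\mathrm{Bun}_H$ of sections of $Y_a$ is an algebraic space locally of finite type over $S$, by (R1).

Let $T$ be affine, and let $D\subset X_T$ be a relative effective divisor of positive degree. Then $X_T\setminus D$ is affine. Its coordinate ring is a projective $\mathcal O(T)$-module, as one sees from the filtration by the modules $H^0(\mathcal O(nD))$ for large $n$.

The equalizer of two sections of $Y_a$ over $X_T\setminus D$ is closed. Its ideal vanishes after a base change on $T$ exactly when all coordinates of its elements vanish. So equality of the two sections is a closed condition on $T$. It follows that $Z_S$ is closed in $\prod_{a<l}\mathrm{Sec}_a$. It also follows that each $\mathrm{Sec}_a$ is separated, because $X_T\setminus D$ remains schematically dense after any base change.

Suppose two $T$-points of $Z_S$ agree modulo a square-zero ideal. Frobenius kills this ideal, so their sections $s_l=\sigma^*s_0$ agree. By (4.1) all their sections agree outside the legs, and hence everywhere. Thus $Z_S\to S$ is unramified. A separated, locally quasi-finite algebraic space over a scheme is a scheme [LMB, Théorème A.2].

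(2) A set of vector bundles of fixed rank on geometric fibres of $X$ is *bounded* if it lies in a quasi-compact open substack of the stack of vector bundles. This holds exactly when the degrees of the bundles are bounded below and the degrees of their subsheaves are bounded above.

Choose $H\subset\mathrm{GL}(\mathcal W)$ as in (R1). Since $F[G]\to F[H]$ is surjective, $\mathcal W_F\cong W_2/W_1$ for some $H_F$-stable subspaces $W_1\subset W_2$ of a representation of $G_F$. Let $\mathcal T$ be a $G$-stable model of that representation, and let $\mathcal W_i\subset\mathcal T$ be the subbundle with generic fibre $W_i$. These subbundles are $H$-stable. For some divisor $D$ on $X$ there is an $H$-equivariant injection $\mathcal W\to(\mathcal W_2/\mathcal W_1)(D)$.

Let $P$ run through the $H$-torsors given by $s_a$ at geometric points of $Z_S^d$. The bundles $P(\mathcal T)=E_a(\mathcal T)$ form a bounded set. The degrees of $P(\mathcal W_i)$ and $P(\mathcal W)$ are determined by $d$. The criterion above shows successively that the $P(\mathcal W_2)$, the $P(\mathcal W_2/\mathcal W_1)$ and the $P(\mathcal W)$ form bounded sets.

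By (R1), these torsors $P$ lie in a quasi-compact open substack of $\mathrm{Bun}_H$. Its preimage in $\mathrm{Sec}_a$ is of finite type over $S$. This proves (2).

(3) By Lemma 2.2, each $\chi\in\mathbb X$ is the character of an $H$-stable line subbundle of a representation of $G$. Hence $\deg P(\chi)$ is bounded above on $Z_S$. Apply this to finitely many generators of $\mathbb X$ and their negatives. Only finitely many degrees occur, so (3) follows from (2). ∎

## 5. Resonant legs: proof of Theorem A(1)

### 5.1. The valuative criterion

**Proposition 5.1.** *Consider a $G$-shtuka over $S=\mathrm{Spec}\,R$, where $R=\kappa[[\pi]]$ has fraction field $K$. Let $x\in X^r(\kappa)$ be the reduction of its legs. If every resonant leg of $x$ is good, then $Z_S(R)=Z_S(K)$.*

Assertion (c) below adapts the first step of Breutmann's proof, and needs no affineness of $G/H$. Arguments with Frobenius orbits go back to Drinfeld and are used in [Va].

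*Proof.* Let $(s_a)$ be a $K$-point of $Z_S$. Let $J_a\subset X_\kappa$ be the complement of the largest open subset of $X_R$ over which $s_a$ extends. We identify closed points of $X_\kappa$ with $X(\kappa)$. We claim:

- **(a)** $J_{a-1}$ and $J_a$ have the same closed points outside $\{x_i:i\in I_a\}$.
- **(b)** $p\in J_0$ if and only if $\mathrm{Fr}(p)\in J_l$.
- **(c)** If $p$ lies over a closed point $v\in X$ and no $x_i$ lies over $v$, then $p\notin J_0$.

Assertion (a) follows from (4.1). The map $\sigma:X_R\to X_R$ is flat and sends the point $\mathrm{Fr}(p)$ to $p$. So (b) follows from Lemma 2.1.

For (c), put $e=\deg v$ and write $\widehat{\mathcal O}_{X,v}=k_v[[z]]$. The completed local ring of $X_R$ at $p$ is $R[[z]]$, and $\sigma^e$ acts on it by raising coefficients to the power $q^e$. The composite $\tau=\tau_l\cdots\tau_1$ is defined at all points of $X_\kappa$ over $v$. Therefore
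$$\tau^{(e)}=(\sigma^{e-1})^*\tau\circ\dots\circ\sigma^*\tau\circ\tau:\ E_0\longrightarrow(\sigma^e)^*E_0$$
is an isomorphism over $R[[z]]$. Over $K[[z]]$ it carries $s_0$ to $(\sigma^e)^*s_0$.

The free $R[[z]]$-module $E_0(\mathcal V)$ has a basis $\beta$ with $\tau^{(e)}\beta=(\sigma^e)^*\beta$. Indeed, modulo $z^m$ such bases are the $R$-points of a fibre of the Lang map for a jet group of $\mathrm{GL}_n$. This map is finite, étale and surjective, and $R$ is strictly henselian. The solutions modulo $z^m$ thus form an inverse system of nonempty finite sets, whose limit is nonempty.

Use $\beta$ and a basis of $\mathcal V\otimes k_v[[z]]$ to trivialize $E_0\times^G\mathrm{GL}(\mathcal V)$. Then $s_0$ becomes a $\sigma^e$-invariant point of $(\mathrm{GL}(\mathcal V)/H)(K[[z]])$. Since $K[[z]]$ is local, this point factors through an affine open subset. It is therefore defined over
$$K[[z]]^{\sigma^e}=k_v[[z]]\subset R[[z]].$$
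The resulting $R[[z]]$-point lies in the closed subscheme $Y_0$, because its generic point does. Lemma 2.1 now gives (c).

By (c), $J_0$ is a proper closed subset of $X_\kappa$, so it is finite. By (a), every $J_a$ is finite.

Suppose $p\in J_a$. We show that $p$ has the same image in $X$ as some resonant leg.

If $p$ lies over a closed point $v$, then (a) and (c) force some leg to lie over $v$. That leg is resonant.

If $p$ lies over the generic point of $X$, the points $\mathrm{Fr}^m(p)$ for $m\in\mathbb Z$ are distinct. There are two cases.

- Suppose $J_0$ meets this orbit. Let $m_1\le m_2$ be the least and greatest $m$ with $\mathrm{Fr}^m(p)\in J_0$. By (b),
$$\mathrm{Fr}^{m_1}(p)\in J_0\setminus J_l,\qquad \mathrm{Fr}^{m_2+1}(p)\in J_l\setminus J_0 .$$
By (a), both points are legs, so the first is resonant.
- Suppose $J_0$ misses the orbit. Then $p\notin J_0\cup J_l$. By (a), $p$ is a leg in a block of index at most $a$, and also in a block of index greater than $a$. It is again resonant.

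In all cases $p$ is good. The torsor $E_a$ is trivial over $\widehat{\mathcal O}_{X_R,p}=R[[z]]$, where $z$ is a uniformizer of $X_\kappa$ at $p$. Since $J_a$ is finite, $s_a$ gives a map from the punctured spectrum of this ring to $G/H$. By Proposition 3.3 and Lemma 2.1, $s_a$ extends at $p$. This is a contradiction.

So all the $s_a$ extend over $X_R$. The equations (4.1) and the uniqueness of the extension follow from density and separatedness. ∎

### 5.2. Sufficiency

Assume that every resonant leg of $x$ is good. This condition depends only on the image of $x$ in $X^r$. Let $S$ be affine of finite type, and let $s\in S$ lie over that image.

By Proposition 4.1, $Z=Z_S^d$ is separated and quasi-finite over $S$. By Zariski's main theorem, it is a dense open subscheme of a finite $S$-scheme $\overline Z$.

Suppose that a point $b\in\overline Z\setminus Z$ lies over $s$. There is a map from the spectrum of a discrete valuation ring to $\overline Z$ that sends the generic point into $Z$ and the closed point to $b$. After extending the ring, we may take it to be $\kappa'[[\pi]]$ with $\kappa'$ algebraically closed. By Proposition 5.1, the generic point extends to a map into $Z_S$. This map lands in $Z$, since the degree is locally constant. Separatedness of $\overline Z$ gives $b\in Z$, a contradiction.

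The image of $\overline Z\setminus Z$ in $S$ is thus closed and misses $s$. Over its complement, $Z$ is finite.

If $G_F/H_F$ is quasi-affine, only finitely many $Z_S^d$ are nonempty, by Proposition 4.1(3). This proves sufficiency in both parts of Theorem A.

### 5.3. Necessity of goodness

Suppose $p=x_i$ is resonant and not good. For a separated morphism of finite type $\kappa$-schemes, properness can be tested on $R=\kappa[[\pi]]$. So there is a point $g\in\mathrm{Gr}_{G,p}(R)$ that is not in $\mathrm{Gr}_{H,p}(R)$, but whose generic fibre lies in $\mathrm{Gr}_{H,p}(K)$.

By Beauville–Laszlo gluing, $g$ defines a modification of the trivial $G$-torsor on $X_R$ along the constant section $p$. The standard $H$-reduction of the trivial torsor extends to this modification over $X_K$, but not over $X_R$. We use it to build a $G$-shtuka over $R$ with constant legs $x$. All its torsors will be modifications of the trivial torsor, and all $\tau_a$ will be induced by the identity.

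*Case 1: $x_i=x_j$, with $i$ and $j$ in different blocks.* Let $a<b$ be the indices of these blocks. Let $E_c$ be the modification by $g$ for $a\le c<b$, and the trivial torsor for all other $c$.

*Case 2: $\mathrm{Fr}^m(p)$ is a leg for some $m\ge1$.* Take $m$ minimal. Then $p,\mathrm{Fr}(p),\dots,\mathrm{Fr}^{m-1}(p)$ are distinct. Let $E_0$ be the modification by $(\sigma^n)^*g$ at $\mathrm{Fr}^n(p)$ for $0\le n<m$. Then $\sigma^*E_0$ has the same description with $1\le n\le m$. These two torsors agree outside the legs $p$ and $\mathrm{Fr}^m(p)$.

Define the intermediate torsors $E_c$ as follows. Outside the legs they equal $E_0$. Near a leg $p'$, take $E_0$ if $c$ is smaller than the index of the first block containing a leg equal to $p'$, and take $\sigma^*E_0$ otherwise.

In both cases, the standard reductions define a $K$-point of $Z_{\mathrm{Spec}R}$, of some degree $d$, that does not extend over $R$. Thus $\theta^d$ and $\theta$ are not finite on the fibre over $x$. This proves Theorem A(1).

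## 6. Quasi-affineness: proof of Theorem A(2)

Let $U$ be the split unipotent radical of $H_F^0$. It is normal in $H_F$. Put $Q=H_F/U$.

**Lemma 6.1.** *There is a split torus $A\subset H_F$ whose image in $Q$ is central and for which restriction $\mathbb X_{\mathbb Q}\to X^*(A)_{\mathbb Q}$ is an isomorphism.*

*Proof.* Every character of $H_F$ factors through $Q$. Let $T_c$ be the maximal central torus of $Q^0$, and let $F_s$ be a separable closure of $F$.

We first show that a character of $Q^0_{F_s}$ that is trivial on $T_c$ is trivial. Let $N$ be the unipotent radical of $Q^0_{F_s}$. Consider a torus lifting the maximal central torus of the pseudo-reductive group $Q^0_{F_s}/N$. It acts trivially on this quotient, and also on $N$ by (R5). Hence it acts trivially on $\mathrm{Lie}\,Q^0_{F_s}$, so it is central. By (R5) again, our character is trivial on a maximal torus, and is therefore trivial. It follows that $\mathbb X\to X^*(T_{c,F_s})$ has finite kernel.

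The group $Q(F_s)\rtimes\mathrm{Gal}(F_s/F)$ acts on $X_*(T_{c,F_s})$ through a finite group. The invariant cocharacters define a split torus $A_1$ that is central in $Q$. Characters coming from $\mathbb X$ are invariant, so averaging shows that $\mathbb X_{\mathbb Q}\to X^*(A_1)_{\mathbb Q}$ is injective.

The $A_1$-weight spaces in a faithful representation of $Q$ are $Q$-stable. Their determinants restrict to characters spanning $X^*(A_1)_{\mathbb Q}$, which gives surjectivity. Finally, take $A$ to be a maximal torus in the preimage of $A_1$ in $H_F$. ∎

**Corollary 6.2.** *If $H_F^0$ is quasi-reductive, then $G_F/H_F$ is quasi-affine.*

*Proof.* Here $A$ is central in $H_F$. The determinants of its weight spaces in $\mathcal V_F$ and $\mathcal V_F^\vee$ lie in $\Sigma$, and they generate $\mathbb X_{\mathbb Q}$ as a cone. Apply Lemma 2.2. ∎

The next proposition is analogous to Weiss's theorem relating closed orbits to observability [We]. Its second step is an ultrametric form of the nondivergence argument of Margulis, Dani and Kleinbock–Margulis; see [KM].

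**Proposition 6.3.** *If $G_F/H_F$ is not quasi-affine, then some $G$-torsor on $X$ has $H$-reductions of infinitely many different degrees.*

*Proof.* **Step 1. A family of $H$-torsors.** Put $V=\mathcal V_F$ and $n=\dim V$. Let $\Omega$ be the finite set of weights of $A$ on the $U$-invariants of
$$(\det V)^\vee\oplus\bigoplus_{i=0}^n\textstyle\bigwedge^iV .$$
The corresponding weight spaces are $H_F$-stable, because $A$ is central modulo $U$. Taking determinants shows that each element of $\Omega$ has a positive multiple that is the restriction of an element of $\Sigma$.

By Lemmas 2.2 and 6.1, $\Omega$ does not generate $X^*(A)_{\mathbb Q}$ as a cone. So there is a nonzero cocharacter $\lambda$ of $A$ with
$$\langle\alpha,\lambda\rangle\ge0\quad\text{for all }\alpha\in\Omega. \tag{6.1}$$
In particular, $\lambda$ acts trivially on $\det V$.

Fix a closed point $v\in X$ with uniformizer $z$. For an integer $t\ge0$ and $u\in U(F_v)$, let $P_{t,u}$ be the modification of the trivial $H$-torsor at $v$ by $u^{-1}\lambda(z)^t$. Then
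$$\deg P_{t,u}(\chi)=-t\,\langle\chi,\lambda\rangle\deg v .$$
By Lemma 6.1, different values of $t$ give different degrees. The vector bundles $P_{t,u}(\mathcal V)$ all have generic fibre $V$ and degree $\deg\mathcal V$.

We will choose $u=u(t)$ so that these vector bundles form a bounded set. Since $k$ is finite, (R1) then implies that the induced $G$-torsors fall into finitely many isomorphism classes. This will prove the proposition.

Fix $t$. For a subspace $W\subset V$, let $d_u(W)$ be the degree of the subbundle of $P_{t,u}(\mathcal V)$ with generic fibre $W$. Let $d(W)$ be the corresponding degree in $\mathcal V$. If $w$ generates $\det W\subset\bigwedge^iV$, then
$$d_u(W)=d(W)+\deg v\cdot\big(\mathrm{ord}(\lambda(z)^{-t}uw)-\mathrm{ord}(w)\big), \tag{6.2}$$
where $\mathrm{ord}$ is measured in the lattice $\bigwedge^i\mathcal V\otimes\widehat{\mathcal O}_{X,v}$.

Identify the variety $U$ with an affine space $\mathbb A^m_F$.

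- If $w$ is fixed by $U$, decompose it into $A$-weight vectors. Then (6.1) and (6.2) give $d_u(W)\le c_0$, for a constant $c_0$ independent of $t$, $u$ and $W$. We take $c_0\ge|\deg\mathcal V|$.
- Otherwise $u\mapsto\lambda(z)^{-t}uw$ is a nonconstant polynomial map on $F_v^m$. So $d_u(W)$ is unbounded below as $u$ varies.

For a ball $B=u_0+z^e\widehat{\mathcal O}_{X,v}^{\,m}$, put $\delta_B(W)=\min_{u\in B}d_u(W)$. A fixed vector bundle on $X$ has only finitely many subbundles of degree greater than $c_0$. Therefore a sufficiently large ball $B$, depending on $t$, satisfies
$$\delta_B(W)\le c_0\quad\text{for all }W. \tag{6.3}$$

**Step 2. Choosing $u$.** There is an integer $b\ge1$, independent of $t$, $W$ and $B$, with the following properties.

- **(i)** If $B'\subset B$ is a ball of relative radius $|z|$, then $\delta_{B'}(W)\le\delta_B(W)+b$.
- **(ii)** $B$ contains a ball of relative radius $|z|^b$ on which $d_u(W)$ is identically $\delta_B(W)$.

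To see this, note that the coordinates of $u\mapsto\lambda(z)^{-t}uw$ are polynomials of uniformly bounded degree. Rescale $B$ to the unit ball. On the finite-dimensional space of such polynomials, the Gauss norm is equivalent to the supremum norm on the unit ball, and to the supremum norm on each of its finitely many sub-balls of radius $|z|$. This gives (i). For (ii), take a point $u'$ where the norm of the polynomial map is maximal, and use $|f(u)-f(u')|\le\|f\|_{\mathrm{Gauss}}|u-u'|$ for each coordinate $f$.

Let $\mathcal F$ be a flag in $V$ containing $0$ and $V$. Call $W$ *compatible* if $\mathcal F\cup\{W\}$ is a flag. We consider triples $(B,\mathcal F,c)$ such that:

- $|d_u(W)|\le c$ for all $W\in\mathcal F$ and $u\in B$;
- $\delta_B(W)\le c$ for all compatible $W$.

By (6.3), we may start with $\mathcal F=\{0,V\}$ and $c=c_0$.

Given such a triple, pick $u\in B$. If $d_u(W)\le c$ for all compatible $W$, stop. Otherwise, since each function $u'\mapsto d_{u'}(W)$ is locally constant, there is a largest ball $B_1$ with $u\in B_1\subset B$ such that $\delta_{B_1}(W_1)>c$ for some compatible $W_1$. Necessarily $B_1\ne B$ and $W_1\notin\mathcal F$.

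By maximality of $B_1$ and (i), we have $\delta_{B_1}(W)\le c+b$ for all compatible $W$. Apply (ii) to $B_1$ and $W_1$ to obtain a ball $B_2$. On $B_2$, the degree of $W_1$ is a constant in $(c,c+b]$. By (i),
$$(B_2,\ \mathcal F\cup\{W_1\},\ c+b+b^2)$$
is again a triple of the required kind.

The flag grows at each step, so the process stops with $c\le c_0+n(b+b^2)$. For the final $u$, every subsheaf of a graded piece of $P_{t,u}(\mathcal V)$ with respect to $\mathcal F$ has degree at most $2c$. Hence every subsheaf of $P_{t,u}(\mathcal V)$ has degree at most $2nc$. This is bounded independently of $t$, as required. ∎

To finish the proof of Theorem A(2), suppose that $G_F/H_F$ is not quasi-affine, and let $E$ be the torsor given by Proposition 6.3. For any $x\in X^r(\kappa)$, consider the shtuka with legs $x$, all $E_a=E_\kappa$, and all $\tau_a$ equal to the identity. Every $H$-reduction of $E$ over $X$ satisfies (4.1). So the fibre of $\theta$ over this shtuka is infinite. Together with §§5.2 and 5.3, this proves Theorem A. ∎

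## 7. Proofs of the corollaries

*Proof of Corollary B.* For necessity, apply Theorem A(2) to $x=(p,\dots,p)$, with $p$ over a closed point of $X^\circ$.

For sufficiency, it remains to check that the generic point of $X$ is good. By (R2), exhaust the Grassmannian of $H$ over $X$ by finite type closed subschemes $Y_j$. Each $Y_j$ maps into a finite type closed subscheme $Y'_j$ of the Grassmannian of $G$. The set of points of $X$ over which the fibre of $Y_j\to Y_j'$ is proper is constructible [EGA, 9.6.1]. It contains all closed points of $X^\circ$, so it contains the generic point. Theorem A(2) now applies at every point of $(X^\circ)^r$.

In (1), $\mathrm{Gr}_{H,p}$ is ind-projective by (R3a), so every closed point of $X^\circ$ is good. The group $H_F^0$ is quasi-reductive, because it becomes so after a field extension. By Corollary 6.2, $G_F/H_F$ is quasi-affine.

In (2), $\mathrm{Gr}_{G,p}$ is ind-projective. If $p$ is good, then $\mathrm{Gr}_{H,p}$ is ind-proper and ind-quasi-projective, hence ind-projective. Apply (R3a). ∎

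*Proof of Corollary C.* We may assume that $S$ is affine of finite type over $k$. The points of $S$ that have no neighbourhood over which $Z_S^d$ is finite form a closed subset. By Theorem A(1), this subset maps into $\bigcup_{m\ge0}\Delta_m$. Each of its finitely many generic points maps into some $\Delta_m$. Since the $\Delta_m$ are closed, the whole subset maps into a finite union of them. ∎
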